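\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Bs}{\mathbf B}
\newcommand{\cone}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Cox rings of spaces of complete forms]{On the Cox rings of spaces of complete forms via Gaussian elimination}
\author{Claude}
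\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Massarenti's description of the effective cones, nef cones and Cox rings of the spaces of complete collineations and complete quadrics. The argument takes place in the polynomial ring of a matrix, treats rectangular, square and symmetric matrices at once, and uses no theory of spherical varieties. It also yields the stable base locus of every divisor, and from this we recover the known Mori chamber decompositions in Picard rank two and three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The spaces of \textit{complete collineations} and \textit{complete quadrics} compactify the matrices, respectively the symmetric matrices, of maximal rank by recording the limits of all their exterior powers. They go back to the enumerative geometry of M. Chasles and H. Schubert. I. Vainsencher \cite{Va82}, \cite{Va84} constructed them from projective space by blowing up the loci of matrices of rank $1,2,\dots$ in turn, and M. Thaddeus \cite{Tha99} obtained them as Chow quotients of Grassmannians. Their Mori theory was studied by C. Lozano Huerta \cite{Ce15} for quadrics, and by A. Massarenti \cite{Ma20} in general.

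The purpose of this paper is to give a simpler proof of the main theorem of \cite{Ma20}. Fix $1\leq n\leq m$. We denote by $\cX(n,m)$ the space of complete collineations built from $(n+1)\times(m+1)$ matrices, and set $\cX(n)=\cX(n,n)$. We denote by $\cQ(n)$ the space of complete quadrics built from symmetric $(n+1)\times(n+1)$ matrices, and for this space we put $m=n$. Let $E_1,\dots,E_n$ be the divisors produced by Vainsencher's blow-ups, and let $D_k$ be the strict transform of the hypersurface defined by the upper left $k\times k$ minor.

\begin{thm}[{\cite[Theorem 1.1]{Ma20}}]\label{main}
Let $X$ be $\cX(n,m)$ or $\cQ(n)$, with $(n,m)\neq(1,1)$.
\begin{itemize}
\item[(i)] The effective and nef cones of $X$ are the simplicial cones
$$
\begin{array}{lll}
\Eff(X)=\cone{E_1,\dots,E_n}, & \Nef(X)=\cone{D_1,\dots,D_n} & \text{if } n=m,\\[2pt]
\Eff(X)=\cone{E_1,\dots,E_n,D_{n+1}}, & \Nef(X)=\cone{D_1,\dots,D_{n+1}} & \text{if } n<m.
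\end{array}
$$
\item[(ii)] The ring $\Cox(X)$ is generated by the canonical sections of the $E_h$ and of the strict transforms of the hypersurfaces defined by the minors of all sizes. If $n=m$ the determinant gives $E_n$ again and is counted once. For $\cX(n,m)$ this system of generators is minimal. For $\cQ(n)$ it is minimal once we retain, among the minors of each size, a basis of their span.
\item[(iii)] The Cox rings of $\cX(1,m)$, $\cX(2)$ and $\cQ(2)$ are isomorphic to the homogeneous coordinate rings of the Grassmannians $\mathcal G(1,m+2)$ and $\mathcal G(2,5)$, and of the Lagrangian Grassmannian $\mathcal{LG}(2,5)$, respectively.
\end{itemize}
\end{thm}

Here $\mathcal G(a,b)$ parametrizes $a$-planes in $\P^b$, and all Grassmannians carry the Pl\"ucker embedding. Part (ii) is stated in the detailed form of \cite[Section 4]{Ma20}. That paper uses lower right minors, which amounts to reversing the order of the rows and columns. In the excluded case $X$ is $\P^3$ or $\P^2$ and $E_1\sim 2D_1$. Then (i) and the generation statement are trivial, and the section of $E_1$ is redundant.

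The proof in \cite{Ma20} starts from the fact that $X$ is a wonderful variety and determines its colors. It then applies M. Brion's theorems on the nef cone \cite{Br89} and on the Cox ring \cite{Br07}, \cite[Section 4.5]{ADHL15} of such a variety. For quadrics, the span of the orbit of a color is identified through the Borel--Weil--Bott theorem and the Weyl dimension formula. Part (iii) is obtained by exhibiting relations and comparing dimensions. Generators can also be extracted from standard monomial theory, either on complete symmetric varieties, by R. Chiriv\`{\i} and A. Maffei \cite{CM03}, or on the space of matrices, through the work on symbolic powers of determinantal ideals by C. De Concini, D. Eisenbud and C. Procesi \cite{DEP80} and by S. Abeasis \cite{Ab80}.

We use none of these results. A section of a line bundle on $X$ is a polynomial in the entries of a matrix with prescribed multiplicities along the rank loci. By Gaussian elimination, a highest weight vector in a space of such polynomials is a product of minors, and this gives the generators. The rest follows from the generators: minimality by comparing two integers, part (iii) by dividing the matrix by one variable, and the nef cone by evaluating at one point. Thus we never need the orbits or colors of $X$, a linearization of its line bundles, a straightening law, the dimension of a representation, or a single relation.

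The highest weight computation, Lemma \ref{gauss}, is classical: see \cite{DEP80}, \cite{Ab80} and \cite[Chapter 5]{GW09}. Factoring an eigenvector of a Borel subgroup is also the idea behind Brion's theorem on Cox rings. The simplification consists in doing this on projective space, before any blow-up, and in deducing all of Theorem \ref{main} from it. The link with Grassmannians is due to Thaddeus \cite{Tha99}, and J. Hausen and M. Liebend\"orfer \cite{HL11} used it to compute $\Cox(\cX(1,m))$. The diagonal matrices of Lemma \ref{points} form the familiar toric chart of \cite{DP83}.

The argument for the nef cone gives every stable base locus (Proposition \ref{base}). With it we also reprove the second theorem in the introduction of \cite{Ma20}. The case of $\cQ(3)$ goes back to \cite{Ce15}.

\begin{thm}[{\cite[Theorem 1.2]{Ma20}}]\label{main2}
The effective cones of $\cX(3)$ and $\cQ(3)$ have $9$ Mori chambers and $8$ stable base locus chambers. For $\cX(2,m)$ with $m>2$ these numbers are $5$ and $4$. For $\cX(2)$ and $\cQ(2)$ the two decompositions agree and have $3$ chambers.
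\end{thm}

\subsection*{Organization of the paper}
The base field $K$ is algebraically closed of characteristic zero. Section \ref{forms} recalls Vainsencher's construction, which is the only result specific to complete forms that we quote. Parts (ii) and (iii) of Theorem \ref{main} are proved in Section \ref{cox}, and part (i) in Section \ref{cones}. Section \ref{chambers} contains the proof of Theorem \ref{main2} and is not needed for Theorem \ref{main}.

\section{Moduli spaces of complete forms}\label{forms}
Throughout, $(n,m)\neq(1,1)$, and $Z$ is either a general $(n+1)\times(m+1)$ matrix or, with $n=m$, a general symmetric matrix. Let $K[Z]$ be the polynomial ring in its entries and $\P^N=\Proj K[Z]$. The group $G=SL(n+1)\times SL(m+1)$ acts by $Z\mapsto AZC^t$. In the symmetric case we take instead $G=SL(n+1)$, acting by $Z\mapsto AZA^t$.

For $1\leq k\leq n+1$ let $M_k\subset K[Z]$ be the span of the $k\times k$ minors. It is $G$-stable by the Cauchy--Binet formula. Let $\Delta_k\in M_k$ be the upper left minor, which is an irreducible polynomial. The locus $Y_h\subset\P^N$ of matrices of rank at most $h$ is irreducible and $G$-stable. It is the $h$-secant variety of the Segre or Veronese variety $Y_1$.

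\begin{Construction}\label{vain}
Set $X_0=\P^N$. For $h=1,\dots,n$ let $X_h$ be the blow-up of $X_{h-1}$ along the strict transform of $Y_h$. Then $X=X_n$ is $\cX(n,m)$, or $\cQ(n)$ in the symmetric case. We write $E_h\subset X$ for the strict transform of the $h$-th exceptional divisor, and $H$ for the pull-back of the hyperplane class.

By \cite[Theorem 1]{Va84} and \cite[Theorem 6.3]{Va82}, all the centers are smooth, and $X$ is isomorphic over $\P^N$ to the closure of the graph of $Z\mapsto(\wedge^2Z,\dots,\wedge^{n+1}Z)$. In other words, the $k\times k$ minors define morphisms $\pi_k:X\rightarrow\P(M_k^*)$, and $(\pi_1,\dots,\pi_{n+1})$ is a closed embedding.
\end{Construction}

If $n=m$ then $Y_n$ is the hypersurface $\{\Delta_{n+1}=0\}$, the last blow-up is an isomorphism, and $E_n=D_{n+1}$. All other centers have codimension at least two. Accordingly we set
$$r=n\ \text{ if } n<m,\qquad r=n-1\ \text{ if } n=m.$$
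Then $r\geq1$, $X=X_r$, and $H,E_1,\dots,E_r$ is a basis of $\Pic(X)$ and of $N^1(X)$.

For a form $F\in K[Z]$ let $\nu_h(F)$ be its multiplicity at a general point of $Y_h$. The first $h-1$ blow-ups are isomorphisms near such a point, so $\nu_h(F)$ is the order of the pull-back of $F$ along $E_h$. As $Y_r$ has codimension at least two, the sections of $dH-\sum_{h=1}^r b_hE_h$ are the elements of
$$L(d,b)=\{F\in K[Z]_d\ :\ \nu_h(F)\geq b_h\ \text{ for } h=1,\dots,r\}.$$
Therefore
\begin{equation}\label{ring}
\Cox(X)=\bigoplus_{d\geq0,\ b\in\mathbb Z^r}L(d,b)\,S_1^{-b_1}\cdots S_r^{-b_r}\ \subset\ K[Z][S_1^{\pm1},\dots,S_r^{\pm1}],
\end{equation}
where the entries of $Z$ have degree $H$, and the variable $S_h$ is the canonical section of $E_h$. We write $a_+=\max\{a,0\}$.

\begin{Lemma}\label{mult}
For $F\in M_k$ we have $\nu_h(F)\geq(k-h)_+$, with equality if $F=\Delta_k$.
\end{Lemma}
\begin{proof}
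Let $P$ have rank $h$, and expand a $k\times k$ minor of $P+tQ$ by linearity in the rows. The terms with more than $h$ rows from $P$ vanish, so the minor is divisible by $t^{(k-h)_+}$. This gives the inequality. On the other hand, $\Delta_k$ takes the value $t^{(k-h)_+}$ on the matrix with diagonal $(1,\dots,1,t,\dots,t)$, with $h$ ones, and zeros elsewhere. So it has multiplicity at most $(k-h)_+$ at one point of $Y_h$, and hence at a general point.
\end{proof}

For $F\in M_k$ we may thus set
\begin{equation}\label{tilde}
\widetilde F=F\prod_{h=1}^rS_h^{-(k-h)_+}\in\Cox(X).
\end{equation}
These elements form a vector space $\widetilde M_k$. By Lemma \ref{mult}, $T_k=\widetilde\Delta_k$ is the canonical section of the prime divisor $D_k$, and
\begin{equation}\label{class}
D_k\sim kH-\sum_{h=1}^r(k-h)_+E_h.
\end{equation}
If $n=m$ we also write $S_n$ for $T_{n+1}$, the canonical section of $E_n$.

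\section{On the Cox ring}\label{cox}
\subsection*{Generators}
We use two textbook facts. In characteristic zero, a finite dimensional representation of a semisimple group is a direct sum of irreducible ones \cite[14.3]{Hu75}. A connected solvable group has an eigenvector in every non-zero finite dimensional representation \cite[17.6]{Hu75}.

\begin{Lemma}\label{gauss}
A $G$-stable subspace $L\subset K[Z]_d$ is spanned by the $G$-translates of the monomials in $\Delta_1,\dots,\Delta_{n+1}$ that it contains.
\end{Lemma}
\begin{proof}
We may assume that $L$ is irreducible. Let $B\subset G$ be the lower triangular subgroup and let $F\in L$ be an eigenvector of $B$. The translates of $F$ span $L$, so it suffices to show that $F$ is a scalar multiple of a monomial in the $\Delta_k$.

By Gaussian elimination, a matrix at which no $\Delta_k$ vanishes can be written as $A\,(\mathrm{Id}\,|\,0)\,C^t$ with $A,C$ invertible and lower triangular, and with $A=C$ in the symmetric case. Hence the dense set $U=\{\Delta_1\cdots\Delta_{n+1}\neq0\}\subset\P^N$ lies in a single $B$-orbit. The zero set of $F$ is $B$-stable and does not contain $U$, so it is disjoint from $U$. Thus every irreducible factor of $F$ is, up to a scalar, one of the $\Delta_k$.
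\end{proof}

\begin{thm}\label{gen}
The sections $S_1,\dots,S_r$, together with a basis of each of $\widetilde M_1,\dots,\widetilde M_{n+1}$, form a minimal system of generators of $\Cox(X)$. For every non-zero $F\in M_k$, the element $\widetilde F$ is the canonical section of the strict transform of the divisor of $F$.
\end{thm}
\begin{proof}
The space $L(d,b)$ is $G$-stable because the $Y_h$ are. By Lemmas \ref{gauss} and \ref{mult} it is spanned by forms $F=\prod_kF_k^{a_k}$, where $F_k=g\cdot\Delta_k\in M_k$ for some $g\in G$, and
$$c_h=\sum_ka_k(k-h)_+-b_h\geq0\qquad\text{for } h=1,\dots,r.$$
For such a form
$$F\,S_1^{-b_1}\cdots S_r^{-b_r}=\prod_k\widetilde F_k^{\,a_k}\prod_hS_h^{c_h}.$$
By (\ref{ring}) this proves generation.

Attach to the class $dH-\sum b_hE_h$ the pair $(d,d-b_1)$. This pair is $(k,1)$ for $D_k$, it is $(0,1)$ for $E_1$, and it is $(0,0)$ for $E_2,\dots,E_r$. So a product of generators of degree $D_k$ has exactly one factor from the spaces $\widetilde M_j$, and this factor lies in $\widetilde M_k$. A product of degree $E_h$, with $h\leq r$, has no such factor. As $E_1,\dots,E_r$ are linearly independent, in both cases the product consists of a single generator. Hence no generator is a polynomial in the others. For the same reason no non-zero element of $\widetilde M_k$ is divisible by any of $S_1,\dots,S_r$, which is the last assertion.
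\end{proof}

Distinct minors of a general matrix share no monomial, so in the non-symmetric case the $k\times k$ minors are a basis of $M_k$. This completes the proof of Theorem \ref{main}(ii).

\begin{Remark}
The proof shows that $H^0(X,D_k)=\widetilde M_k$, and that $\Delta_k$ is the only monomial in the $\Delta_j$ lying in $M_k$. By Lemma \ref{gauss}, $M_k$ is then the span of the orbit of $\Delta_k$. For quadrics this is the module called $H_k$ in \cite[Section 4]{Ma20}.
\end{Remark}

\subsection*{Picard rank two}
The spaces with $r=1$ are $\cX(1,m)$, $\cX(2)$ and $\cQ(2)$. So Theorem \ref{main}(iii) is the following statement.

\begin{Proposition}\label{grass}
If $r=1$ then $\Cox(X)$ is isomorphic to the homogeneous coordinate ring of $\mathcal G(n,n+m+1)$, or of $\mathcal{LG}(n,2n+1)$ in the symmetric case.
\end{Proposition}
\begin{proof}
Put $W=Z/S_1$. This is again a general, or general symmetric, matrix, and $S_1$ is transcendental over $K[W]$. For a $k\times k$ minor $F$ we have
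$$\widetilde F=S_1^{1-k}F(Z)=S_1F(W).$$
By Theorem \ref{gen}, $\Cox(X)$ is therefore generated by the elements $S_1p$, where $p$ is $1$ or a minor of $W$. Up to sign, these $p$ are the maximal minors of $(\mathrm{Id}\,|\,W)$. The row spaces of the matrices $(\mathrm{Id}\,|\,W)$ fill a dense open subset of the Grassmannian, or of the Lagrangian Grassmannian if $W$ is symmetric. So the functions $S_1p$ parametrize a dense subset of the affine cone over this variety, and the algebra they generate is the coordinate ring of that cone.
\end{proof}

\begin{Remark}
The arguments of this section apply to each $X_j$ with $1\leq j\leq r$, on replacing $r$ by $j$. In particular, the conclusion of Proposition \ref{grass} holds for $X_1$ for all $n,m$ under consideration.
\end{Remark}

\section{Cones of divisors}\label{cones}
By Theorem \ref{gen}, $\Cox(X)$ is generated by $S_1,\dots,S_n$ and $\widetilde M_1,\dots,\widetilde M_{r+1}$, both when $n<m$ and when $n=m$. We first determine where these generators vanish.

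\begin{Lemma}\label{points}
For $k\leq r+1$ the sections in $\widetilde M_k$ have no common zero. For every $I\subset\{1,\dots,n\}$ there is a point of $X$ that lies on $E_h$ exactly when $h\in I$.
\end{Lemma}
\begin{proof}
The map defined by $\widetilde M_k$ extends to the morphism $\pi_k$. So there is a regular section $\sigma$ of $D_k-\pi_k^*\mathcal O(1)$ with $\widetilde F=\sigma\cdot\pi_k^*F$ for all $F\in M_k$. The zero divisor of $\sigma$ is contained in the prime divisor $D_k$, and it is not $D_k$ because $\dim M_k>1$. Hence $\sigma$ vanishes nowhere, which proves the first claim.

For $t\in\mathbb A^n$ let $Z(t)=\diag(1,t_1,t_1t_2,\dots,t_1\cdots t_n)$, completed by $m-n$ zero columns. Every $k\times k$ minor of $Z(t)$ is divisible by
$$\Delta_k(Z(t))=\prod_{h=1}^nt_h^{(k-h)_+}.$$
So $t\mapsto[Z(t)]$ lifts to a morphism $\gamma:\mathbb A^n\rightarrow X$ along which the coordinate $\Delta_k$ of $\pi_k$ never vanishes. Thus $\gamma^*T_k$ is a unit for $k\leq r+1$. Pulling back the identities
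$$\Delta_k=T_k\prod_{h=1}^rS_h^{(k-h)_+}$$
for $k=2,\dots,n+1$ in turn, we find that $\gamma^*S_h$ is a unit times $t_h$ for $h=1,\dots,n$. If $n=m$, the last step uses $T_{n+1}=S_n$. Now take $\gamma(t)$ with $t_h=0$ exactly for $h\in I$.
\end{proof}

The \textit{stable base locus} $\Bs(D)$ of a rational class $D$ is the set of common zeros of the sections of its positive integral multiples. For $I\subset\{1,\dots,n\}$ let $\tau_I$ be the cone generated by $D_1,\dots,D_{r+1}$ and the $E_h$ with $h\notin I$.

\begin{Proposition}\label{base}
Let $x\in X$ and $I=\{h: x\in E_h\}$. Then $x\notin\Bs(D)$ if and only if $D\in\tau_I$.
\end{Proposition}
\begin{proof}
We have $x\notin\Bs(D)$ if and only if some product of generators, of degree a positive multiple of $D$, is non-zero at $x$. By Lemma \ref{points}, the degrees of the generators that are non-zero at $x$ are exactly the classes defining $\tau_I$.
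\end{proof}

Since $E_n=D_{n+1}$ when $n=m$, the next result is Theorem \ref{main}(i).

\begin{thm}\label{effnef}
We have $\Eff(X)=\cone{E_1,\dots,E_r,D_{n+1}}$ and $\Nef(X)=\cone{D_1,\dots,D_{r+1}}$. Both lists of classes are bases of $N^1(X)$.
\end{thm}
\begin{proof}
By (\ref{class}) both lists are triangular with respect to $H,E_1,\dots,E_r$, up to order, so they are bases. The effective cone is generated by the degrees of the generators of $\Cox(X)$, and (\ref{class}) gives
$$(n+1)D_k\sim kD_{n+1}+\sum_{h=1}^r\min\{k(n+1-h),\,h(n+1-k)\}\,E_h.$$
So $D_1,\dots,D_n$ can be omitted.

The divisors $D_1,\dots,D_{r+1}$ are base-point-free by Lemma \ref{points}, hence nef. Conversely, an ample rational class has empty stable base locus. By Lemma \ref{points} there is a point on all of $E_1,\dots,E_n$, and Proposition \ref{base} applied to this point puts the class in $\cone{D_1,\dots,D_{r+1}}$. Finally, the nef cone is the closure of the ample cone \cite[Theorem 1.4.23]{La04}.
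\end{proof}

\section{On the Mori chamber and stable base locus decompositions}\label{chambers}
Write $R=\Cox(X)$. For a rational class $D\in\Eff(X)$ let $\phi_D$ be the rational map from $X$ to $X(D)=\Proj\bigoplus_pR_{pD}$. As in \cite[Section 6]{Ma20}, two classes are \textit{Mori equivalent} if they have the same stable base locus and the same map $\phi_D$, up to an isomorphism of the targets. The \textit{Mori chambers} are the closures of the equivalence classes with non-empty interior. The \textit{stable base locus chambers} are defined likewise, using $\Bs(D)$ alone.

Call a \textit{wall} any cone of dimension at most $r$ generated by some of the $D_k$ and $E_h$. Call a \textit{cell} any connected component of the complement of the walls in $\Eff(X)$. The following is a standard argument from variation of GIT quotients, compare \cite[Section 2]{HK00}.

\begin{Lemma}\label{cell}
Rational classes in the same cell are Mori equivalent.
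\end{Lemma}
\begin{proof}
Take a cone generated by some of the $D_k$ and $E_h$. Either it is a wall, or its boundary is a union of walls. So a cell is either contained in its interior or disjoint from it. By Proposition \ref{base}, $\Bs(D)$ is constant on a cell.

The variety $X(D)$ is glued from the spectra of the degree zero subrings $R[\mu^{-1}]_0\subset K(X)$, where $\mu$ runs over the products of generators of degree a positive multiple of $D$. These subrings also determine $\phi_D$. The ring $R[\mu^{-1}]_0$ depends only on the set of generators occurring in $\mu$. A given set occurs if and only if $D$ lies in the relative interior of the cone generated by its degrees, and this condition is constant on a cell.
\end{proof}

By Proposition \ref{base}, and since $\tau_I$ shrinks as $I$ grows, we have
\begin{equation}\label{union}
\Bs(D)=\bigcup_{I\,:\,D\notin\tau_I}\ \bigcap_{h\in I}E_h.
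\end{equation}
By Lemma \ref{points}, this set determines which of the cones $\tau_I$ contain $D$.

\begin{proof}[Proof of Theorem \ref{main2}]
For $\cX(2)$ and $\cQ(2)$ we have $E_1\sim2D_1-D_2$ and $E_2\sim2D_2-D_1$. The cells are the interiors of $\cone{E_1,D_1}$, $\cone{D_1,D_2}$ and $\cone{D_2,E_2}$. By (\ref{union}) their stable base loci are $E_1$, $\emptyset$ and $E_2$. With Lemma \ref{cell}, this gives three chambers of each kind.

In the other cases $r=2$, and (\ref{class}) gives
\begin{equation}\label{cartan}
E_1\sim2D_1-D_2,\qquad E_2\sim-D_1+2D_2-D_3,\qquad E_3\sim-D_2+2D_3,
\end{equation}
where $E_3$ is absent for $\cX(2,m)$. In a plane section of $\Eff(X)$ the walls are the segments joining the points $D_k$ and $E_h$. They cut out nine cells for $\cX(3)$ and $\cQ(3)$, shown on the left, and five cells for $\cX(2,m)$, shown on the right. Here $D_M\sim2D_1+E_3\sim2D_3+E_1$.
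\begin{center}
\begin{tikzpicture}[xscale=0.55,yscale=0.7,font=\scriptsize]
\fill[gray!30] (-2,2)--(0,3)--(2,2)--cycle;
\draw (-6,0)--(6,0)--(0,6)--cycle;
\draw (-6,0)--(0,3)--(6,0);
\draw (-6,0)--(2,2)--(-2,2)--(6,0);
\draw (-2,2)--(0,6)--(2,2);
\draw (0,3)--(0,6);
\node[below] at (-6,0) {$E_1$};
\node[below] at (6,0) {$E_3$};
\node[above] at (0,6) {$E_2$};
\node at (-2.5,2.25) {$D_1$};
\node at (2.5,2.25) {$D_3$};
\node at (0.55,3.2) {$D_2$};
\node[below] at (0,1.45) {$D_M$};
\begin{scope}[shift={(14,0)}]
\fill[gray!30] (-2,2)--(0,3)--(2,2)--cycle;
\draw (-6,0)--(2,2)--(0,6)--cycle;
\draw (-6,0)--(0,3)--(2,2)--(-2,2)--(0,6)--(0,3);
\node[below] at (-6,0) {$E_1$};
\node[above] at (0,6) {$E_2$};
\node at (-2.5,2.25) {$D_1$};
\node at (2.5,2.25) {$D_3$};
\node at (0.55,3.2) {$D_2$};
\end{scope}
\end{tikzpicture}
\end{center}
On the left, $\tau_I$ is the triangle with vertices $D_h$ for $h\in I$ and $E_h$ for $h\notin I$. On the right the same rule holds, with $D_3$ as third vertex. So (\ref{union}) gives the following stable base loci in the interiors of the cones listed.
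$$
\begin{array}{c|c|c}
\cX(3),\ \cQ(3) & \cX(2,m) & \Bs(D)\\ \hline
\cone{D_1,D_2,D_3} & \cone{D_1,D_2,D_3} & \emptyset\\
\cone{D_1,D_3,D_M} & & E_1\cap E_3\\
\cone{E_1,D_1,D_M} & \cone{E_1,D_1,D_3} & E_1\\
\cone{E_3,D_3,D_M} & & E_3\\
\cone{E_1,E_3,D_M} & & E_1\cup E_3\\
\cone{E_1,E_2,D_1} & \cone{E_1,E_2,D_1} & E_1\cup E_2\\
\cone{E_2,E_3,D_3} & & E_2\cup E_3\\
\cone{D_1,D_2,E_2},\ \cone{D_2,D_3,E_2} & \cone{D_1,D_2,E_2},\ \cone{D_2,D_3,E_2} & E_2
\end{array}
$$
Hence there are eight, respectively four, stable base locus chambers. By Lemma \ref{cell}, it remains to show that the two cells in the last row are not Mori equivalent.

Let $D=aD_1+bD_2+cE_2$ with $a,b,c$ positive integers. In the basis $D_1,D_2,D_3$, the only degree of a generator with negative third coordinate is $E_2$, by (\ref{cartan}). So every section of $pD$ is divisible by $S_2^{pc}$, and $\phi_D=\phi_{aD_1+bD_2}$. This is a morphism, and it contracts exactly the curves $C$ with $D_1\cdot C=D_2\cdot C=0$. By Theorem \ref{effnef}, $D_1+D_2$ is not ample while $D_1+D_2+D_3$ is ample. Hence such a curve $C$ exists, and $D_3\cdot C>0$. The same argument with the first coordinate shows that for $D'=aD_3+bD_2+cE_2$ we have $\phi_{D'}=\phi_{aD_3+bD_2}$, a morphism that does not contract $C$. So $D$ and $D'$ are not Mori equivalent, and there are nine, respectively five, Mori chambers.
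\end{proof}

\end{document}
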